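\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\hp}{hp}
\DeclareMathOperator{\hh}{h}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Tight bounds for monochromatic covers and partitions\\ of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
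\noindent
Consider a large $r$-edge-coloured graph with $n$ vertices and minimum degree at least $(1-e^{-L})n$. We show that, whenever $L\ge(\log r)^{141}$, the number of monochromatic connected subgraphs needed in the worst case to cover its vertices, or to partition them, has order
\[
r+\frac{r^2}{L}\log\Big(1+\frac rL\Big).
\]
In this range this closes the logarithmic gap in the tree cover bounds of Di Braccio and Patel. It also closes the corresponding gaps left by Buci\'c, Kor\'andi and Sudakov for random graphs and for a Helly-type problem of Erd\H{o}s, Hajnal and Tuza. If in addition $L\le r^{1-\varepsilon}$, it follows that the number of cycles needed in a monochromatic cycle partition is $\Theta(r^2\log r/L)$, which answers a question of Letzter and Pokrovskiy, up to a constant factor, for these degrees.
\end{abstract}

\section{Introduction}\label{sec:intro}

In an $r$-coloured complete graph, the $r$ monochromatic components through any one vertex cover all the vertices. Haxell and Kohayakawa \cite{HK} proved that if the graph is large, then $r$ monochromatic trees even suffice to partition the vertices. Erd\H{o}s, Gy\'arf\'as and Pyber \cite{EGP} had conjectured that one tree can be saved. This would imply the intersecting case of Ryser's conjecture, to which a counterexample was recently announced \cite{OpenAI}.

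Much less is known when the host graph merely has large minimum degree, a setting introduced for this problem by Bal and DeBiasio \cite{BD}. Gir\~ao, Letzter and Sahasrabudhe \cite{GLS} found the exact minimum degree that forces a partition of a large $2$-coloured graph into two monochromatic connected subgraphs. They also showed, for $r\le3$, that minimum degree $(1-2^{-r})n$ forces a cover by components of distinct colours, and Buci\'c, Kor\'andi and Sudakov \cite{BKS} extended this to every $r$.

The general question behind these results is how the number of monochromatic pieces depends on the number of colours and on the minimum degree. Let $\tc_r(\delta)$ be the least $t$ such that, for all large $n$, every $r$-coloured graph with $n$ vertices and minimum degree at least $(1-\delta)n$ can be covered by at most $t$ monochromatic trees. Define $\tp_r(\delta)$ and $\cp_r(\delta)$ in the same way for partitions into monochromatic trees and into monochromatic cycles, where single vertices and edges count as cycles. Thus $\tc_r(\delta)\le\tp_r(\delta)\le\cp_r(\delta)$. Put
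\[
F(r,L)=r+\frac{r^2}{L}\log\Big(1+\frac rL\Big).
\]
Building on \cite{BKS}, Di Braccio and Patel \cite{DP} proved that if $\delta<1/2$ and $L=\log(1/\delta)$, then
\begin{equation}\label{eq:known}
\Omega\Big(r+\frac{r^2}{L}\Big)\le\tc_r(\delta)\le O\big(F(r,L)\big)
\qquad\text{and}\qquad
\cp_r(\delta)=O\Big(\Big(r+\frac{r^2}{L}\Big)\log r\Big).
\end{equation}
The lower bound on $\tc_r(\delta)$ has the right order at both ends of the range, namely for constant $\delta$ (see \cite{KLLP,DP}) and for $L\ge r$. One might therefore expect the logarithm in $F$ to be an artefact of the proof. Our main result shows that it is necessary, and that partitions cost no more than covers, up to a constant factor.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $L=\log(1/\delta)\ge(\log r)^{141}$. Then $\tc_r(\delta)$ and $\tp_r(\delta)$ are both $\Theta(F(r,L))$.
\end{theorem}

Letzter \cite{Letzter} and Pokrovskiy \cite{Pokrovskiy} asked how the number of cycles in a monochromatic cycle partition depends on the minimum degree. Theorem~\ref{thm:main} and the second bound in \eqref{eq:known} give the order of magnitude in a wide range.

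\begin{corollary}\label{cor:cycles}
Fix $\varepsilon>0$. If $r\ge3$ and $(\log r)^{141}\le\log(1/\delta)\le r^{1-\varepsilon}$, then
\[
\cp_r(\delta)=\Theta_\varepsilon\Big(\frac{r^2\log r}{\log(1/\delta)}\Big).
\]
\end{corollary}

The same logarithmic gap first appeared in two related problems. The first, due to Bal and DeBiasio \cite{BD}, is to estimate $\tc_r(G)$ for a random graph $G$, where $\tc_r(G)$ is the number of monochromatic trees needed to cover $G$ in its worst $r$-colouring. The second is a case of a problem of Erd\H{o}s, Hajnal and Tuza \cite{EHT}: find the largest cover number $\hh_r(k,r)$ of an $r$-uniform hypergraph in which any $k$ edges can be covered by $r$ vertices. Let $\hp_r(k)$ be the corresponding maximum for $r$-partite $r$-uniform hypergraphs in which any $k$ edges have a cover with one vertex in each part. Buci\'c, Kor\'andi and Sudakov \cite{BKS} linked the two problems (see also \cite{BB}), and for $r<k\le e^{r/2}$ they placed the answers between $\Omega(r^2/\log k)$ and $O(r^2\log r/\log k)$.

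\begin{theorem}\label{thm:random}
Let $r\ge3$ and $k$ be integers with $\log k\ge(\log r)^{141}$. Then $\hp_r(k)$ and $\hh_r(k,r)$ are both $\Theta(F(r,\log k))$. Moreover, there are $c_1,c_2>0$, depending on $r$ and $k$, such that if
\[
\Big(\frac{c_1\log n}{n}\Big)^{1/k}<p<\Big(\frac{c_2\log n}{n}\Big)^{1/(k+1)},
\]
then with high probability $\tc_r(G(n,p))=\Theta(F(r,\log k))$.
\end{theorem}

All our lower bounds come from one construction. Call an $r$-partite hypergraph \emph{$\delta$-pierceable} if there is a random set $f$, with at most one vertex in each part, such that $\PP(f\cap e=\emptyset)\le\delta$ for every edge $e$.

\begin{theorem}\label{thm:hypergraph}
If $r\ge2$ and $L\ge\max\{1,(\log r)^{141}\}$, then there is an $e^{-L}$-pierceable $r$-partite hypergraph with cover number $\Omega(F(r,L))$.
\end{theorem}

In the construction used in \cite{BKS,DP}, the set $f$ in effect chooses its vertices independently, from about $r/L$ options in each part. To do better we need the events $v\in f$, for $v\in e$, to be strongly negatively correlated. We also need so many edges $e$ with this property that no small set meets them all.

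\subsection{Structure of the paper}

Section~\ref{sec:cells} contains the main construction, in a form that ignores the partite structure. In Section~\ref{sec:partite} we make it partite and prove Theorem~\ref{thm:hypergraph}. Theorems~\ref{thm:main} and~\ref{thm:random} are deduced in Section~\ref{sec:graphs}, and Section~\ref{sec:remarks} discusses the range that remains open.

\subsection{Notation}

Colourings are edge-colourings, logarithms are natural unless a base is shown, and $[m]=\{1,\dots,m\}$. Implicit constants are absolute unless a subscript says otherwise. Hypergraphs are finite and their edges are non-empty. The \emph{cover number} $\tau(H)$ is the least size of a set that meets every edge of $H$. A hypergraph is \emph{$r$-partite} if its vertices are divided into $r$ parts, each meeting every edge at most once. It can be made $r$-uniform, without changing its cover number, by adding new vertices of degree one to its edges.

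\section{Covering a probability space while avoiding forbidden cells}\label{sec:cells}

A \emph{system} consists of a finite probability space $X$ and a finite indexed family of \emph{probes}. A probe $h$ is a map from $X$ to a finite set of values. It carries a weight $w(h)>0$, and the weights sum to at most $1$. A \emph{cell} of $h$ is a pair $(h,\alpha)$, where $\alpha$ is one of its values; the cell \emph{covers} the (possibly empty) set $h^{-1}(\alpha)$. For a set $S$ of cells, let $S_h$ be the set of cells of $h$ in $S$, and let $w(S)=\sum_hw(h)|S_h|$.

\begin{proposition}\label{prop:system}
Let $a$ be a sufficiently large integer and let $N=a^{140}$. There is a system with at most $2^{2aN}$ cells, and with all weights at least $2^{-8a}$, that has the following property. If $1\le z\le2^{21a}$ and $w(S)\le z$, then some set of at most $150zN$ cells outside $S$ covers all of $X$ except for a set of measure at most $2^{-aN/2}$.
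\end{proposition}

The factor $a$ in the last exponent will become the logarithm in $F$. Here is an outline of the proof. A point of $X$ is essentially an array of $N$ symbols of $a$ bits each. We sweep through the array, keeping a list of about $z$ candidates for the part seen so far. For each candidate and each new entry, twelve cells cover all but one of the $2^a$ ways to continue. These cells come from probes that see just one bit of the new entry, so $S$ can obstruct the step by forbidding both values of that bit. However, each such probe sees one bit of many entries, and which of them is new depends on the direction of the sweep. We choose the direction after $S$, and an isoperimetric inequality shows that obstructions are then rare.

We need two lemmas. The first is the isoperimetric inequality, a standard consequence of Han's entropy inequality \cite{Han}. If $U$ is a subset of a product set, an \emph{$i$-twin} of $u\in U$ is another element of $U$ that differs from $u$ only in coordinate $i$.

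\begin{lemma}\label{lem:twins}
If $U$ is a finite non-empty subset of a product set, then there are at most $|U|\log_2|U|$ pairs $(u,i)$ such that $u\in U$ has an $i$-twin.
\end{lemma}

\begin{proof}
Choose $u\in U$ uniformly. The entropy of $u_i$ given all other coordinates, in bits, is at least the probability that $u$ has an $i$-twin. It is at most the entropy of $u_i$ given $u_1,\dots,u_{i-1}$, and these latter entropies sum to $\log_2|U|$.
\end{proof}

The second lemma supplies the alphabet. It combines the self-correction of linear functions, due to Blum, Luby and Rubinfeld \cite{BLR}, with a use of convexity in the spirit of Behrend \cite{Behrend}. Fix a prime $q$ with $a^3<q\le2a^3$, and put $d=\lceil a/\log_2a\rceil$ and $Y=\FF_q^{2d}$, so that $|Y|\le2^{7a}$ for large $a$. Let $\Sigma\subseteq Y$ be a set of exactly $2^a$ vectors of the form
\[
(k_1,\dots,k_d,k_1^2,\dots,k_d^2),\qquad k_1,\dots,k_d\in\{0,\dots,a-1\}.
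\]

\begin{lemma}\label{lem:pin}
Let $Y'\subseteq Y$ with $|Y'|>|Y|/2$, and let $s\colon Y'\to\FF_q$ be any function. Among the equations $\ip y\xi=s(y)$, for $y\in Y'$, one can choose at most six that have at most one common solution $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
For each $u\in Y$ choose $y_u$ with $y_u,y_u+u\in Y'$, and put $\phi(u)=s(y_u+u)-s(y_u)$. The equation $\ip u\xi=\phi(u)$ is a consequence of two of the given equations. If $\phi(u+u')\ne\phi(u)+\phi(u')$ for some $u,u'$, we obtain at most six equations with no common solution. So we may assume that $\phi$ is additive. As $q$ is prime, $\phi(u)=\ip u\zeta$ for some $\zeta\in Y$.

If some pair $(\zeta_j,\zeta_{d+j})$ is not of the form $(k,k^2)$ with $0\le k<a$, then the two corresponding unit vectors $u$ give at most four equations with no common solution in $\Sigma$. Otherwise $\zeta=(k_1,\dots,k_d,k_1^2,\dots,k_d^2)$ with $0\le k_j<a$, and we take $u=(-2k_1,\dots,-2k_d,1,\dots,1)$. For $\xi\in\Sigma$ we have
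\[
\ip u\xi-\phi(u)=\sum_{j\le d}(\xi_j-k_j)^2.
\]
As an integer, this sum lies in $[0,a^3]$. Hence it vanishes modulo $q$ only if $\xi=\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Set
\[
T=a^6,\qquad E=N/a^7,\qquad J=30a,\qquad\gamma=\frac1{2q},\qquad R=8qa^8.
\]
A \emph{test} is a pair $\theta=(y,s)\in Y\times[q-1]$. For $\xi\in\Sigma$, let $\theta(\xi)=1$ if $\ip y\xi$, read as an integer in $\{0,\dots,q-1\}$, is at least $s$, and let $\theta(\xi)=0$ otherwise. If $\xi\ne\xi'$ and $\theta$ is a uniformly random test, then
\begin{equation}\label{eq:separate}
\PP\big(\theta(\xi)\ne\theta(\xi')\big)\ge\Big(1-\frac1q\Big)\frac1{q-1}=2\gamma.
\end{equation}

\medskip\noindent\textbf{The array.}
Let $V=[a^4]^{35}$, and call its $N$ elements \emph{sites}. Choose a prime $W\in[a,2a]$ and let
\[
C=\big\{(\alpha,\|\alpha\|^2):\alpha\in[W]^{34}\big\}\subseteq\mathbb Z^{35}.
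\]
Then $|C|=\ell^2$, where $\ell=W^{17}$. Identify $C$ in an arbitrary way with the affine plane of order $\ell$. The word \emph{line} will always mean a line of this plane. A \emph{position} is a vector $v$ with $v+C\subseteq V$; there are at most $N$ positions.

We also call the elements of $C$ \emph{directions}. For a direction $c=(\alpha,\|\alpha\|^2)$, define a linear function on $\mathbb Z^{34}\times\mathbb Z$ by $\lambda_c(\beta,\beta')=2\ip\alpha\beta-\beta'$. If $c'=(\alpha',\|\alpha'\|^2)$ is another element of $C$, then
\begin{equation}\label{eq:convex}
\lambda_c(c)-\lambda_c(c')=\|\alpha-\alpha'\|^2>0.
\end{equation}
The function $\lambda_c$ takes $O(a^5)$ values on $V$. Its level sets, in increasing order and followed by empty sets, divide $V$ into \emph{layers} $V_1,\dots,V_T$; we put $V_{T+1}=\emptyset$. A site is \emph{inner} if it equals $v+c$ for a position $v$, and \emph{outer} otherwise. Outer sites are within distance $O(a^2)$ of the boundary of $V$, so there are at most $N/a$ of them. A \emph{context} for the inner site $v+c$ is an assignment of symbols from $\Sigma$ to the sites of $v+(C\setminus\{c\})$. By \eqref{eq:convex}, all these sites lie in earlier layers than $v+c$. These notions depend on $c$, although the notation does not show it.

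For each $c$ and $t\in[T]$, join two elements of $\Sigma^{V_t}$ if they differ in at least one and at most $2E$ sites. This graph has maximum degree less than $(N2^a)^{2E}\le2^{4aE}$, so we can fix a proper colouring of its vertices by strings of $4aE$ bits. The \emph{checksum} of an element of $\Sigma^{V_t}$ is its colour, followed by its symbols at the outer sites of $V_t$, written with $a$ bits each. Let $k_t$ be the length of this string. Then
\begin{equation}\label{eq:length}
\sum_tk_t\le4aET+N=5N.
\end{equation}

\medskip\noindent\textbf{The system.}
A point of $X$ consists of a uniformly random array $x\in\Sigma^V$, together with one \emph{label} for each of the local probes below. The array and the labels are mutually independent.
\begin{itemize}
\item There is a \emph{local probe} $(v,M,\theta,j)$ for each position $v$, line $M$, test $\theta$ and $j\in\{0,\dots,J\}$. Its label is uniform on $[2^j]$. It records its own label, the symbols $x_i$ for $i\in v+(C\setminus M)$, and the bits $\theta(x_i)$ for $i\in v+M$. Its weight is $1/(2N(J+1)B)$, where $B$ is the number of pairs $(M,\theta)$.
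\item There is a \emph{global probe} $(c,t,k)$ for each direction $c$, each $t\in[T]$ and each $k\in[k_t]$. It records the restriction of $x$ to $V_1\cup\dots\cup V_{t-1}$, and the first $k$ bits of the checksum of the restriction to $V_t$. Its weight is $1/(12\ell^2N)$ if $k<k_t$, and $(1+|V_{t+1}|)/(12\ell^2N)$ if $k=k_t$.
\end{itemize}
The local probes have total weight at most $1/2$, and by \eqref{eq:length} so do the global probes. Each weight is at least $2^{-7a}a^{-O(1)}\ge2^{-8a}$. Hence there are at most $2^{8a}$ probes. Each has at most $2^{aN+5N}$ values, so there are at most $2^{2aN}$ cells.

Now fix $z$ and $S$ as in the statement. The lower bound on the weights gives
\begin{equation}\label{eq:Sh}
|S_h|\le2^{29a}\qquad\text{for every probe }h.
\end{equation}

\medskip\noindent\textbf{Guessing one symbol.}
Let $\cH(v,c,j)$ be the set of local probes $(v,M,\theta,j)$ with $c\in M$. Let $u$ be a context for $v+c$ in direction $c$, let $h\in\cH(v,c,j)$, and let $\sigma\in[2^j]$. The context $u$ and the label $\sigma$ determine the value of $h$ apart from the bit at $v+c$. They therefore specify two cells of $h$, which we call the \emph{$0$-cell} and the \emph{$1$-cell}. Say that $(h,\sigma)$ is \emph{blocked} for $u$ if both cells are in $S$. The context $u$ is \emph{$j$-heavy} if more than a $\gamma$ proportion of the pairs in $\cH(v,c,j)\times[2^j]$ are blocked for $u$. Let $b(v,c,j)$ be the number of $j$-heavy contexts.

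\begin{claim}\label{claim:heavy}
No context is $J$-heavy. Moreover, for a uniformly random direction $c$,
\[
\EE_c\sum_{v,j}2^j\,b(v,c,j)\le\frac{zN}{4R}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:heavy}]
For $h=(v,M,\theta,j)$ and $c\in M$, let $p_h(c)$ be the number of cells in $S_h$ that remain in $S_h$ when the bit at $v+c$ is flipped. Lemma~\ref{lem:twins} and \eqref{eq:Sh} give
\begin{equation}\label{eq:flips}
\sum_{c\in M}p_h(c)\le29a|S_h|.
\end{equation}

Fix $v,c,j$, and let $U$ be any non-empty set of at most $2^{30a}$ contexts that are $j$-heavy. The $\ell+1$ lines through $c$ partition $C\setminus\{c\}$, so we may regard a context as having one coordinate for each of these lines. Choose $u\in U$, $h=(v,M,\theta,j)\in\cH(v,c,j)$ and $\sigma\in[2^j]$ uniformly and independently. By Lemma~\ref{lem:twins}, the probability that $u$ has an $M$-twin in $U$ is at most $30a/(\ell+1)\le\gamma/2$. So, with probability at least $\gamma/2$, the pair $(h,\sigma)$ is blocked for $u$ and $u$ has no $M$-twin.

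For a fixed $h$, different pairs $(u,\sigma)$ with these two properties specify disjoint pairs of cells, because $h$ records $\sigma$ and all symbols of $u$ outside $v+M$. All of these cells are counted by $p_h(c)$. Thus
\begin{equation}\label{eq:count}
\gamma\,2^j|U|\le\EE_{h\in\cH(v,c,j)}\,p_h(c).
\end{equation}
By \eqref{eq:Sh}, this implies $2^j|U|\le2^{29a}/\gamma<2^{30a}$. Consequently no context is $J$-heavy, and $b(v,c,j)<2^{30a}$ for every $j$. In particular, \eqref{eq:count} holds with $b(v,c,j)$ in place of $|U|$.

Choosing a uniform $c$ and then a uniform line through $c$ is the same as choosing a uniform line and then one of its $\ell$ points. So \eqref{eq:flips} and \eqref{eq:count} give
\[
\EE_c\,2^jb(v,c,j)\le\frac{29a}{\gamma\ell}\cdot\frac1B\sum_{M,\theta}|S_{(v,M,\theta,j)}|.
\]
As $w(S)\le z$, the sum of the right-hand side over $v$ and $j$ is at most
\[
\frac{29a}{\gamma\ell}\cdot2N(J+1)z=O(a^{-12})\,zN.
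\]
The claim follows, since $R\le16a^{11}$.
\end{proof}

Call a context \emph{light} if it is not $0$-heavy.

\begin{claim}\label{claim:guess}
Fix a direction $c$, an inner site $i=v+c$ and a context $u$ for $i$. There are a symbol $g(i,u)\in\Sigma$ and a set $\cA(i,u)$ of cells outside $S$, all belonging to local probes at position $v$, with the following properties.
\begin{enumerate}
\item[(a)] If $u$ is light, then $|\cA(i,u)|\le12$, and $\cA(i,u)$ covers every point whose array $x$ extends $u$ and has $x_i\ne g(i,u)$.
\item[(b)] Otherwise, let $j\in[J]$ be least such that $u$ is not $j$-heavy. Then $|\cA(i,u)|\le2R\cdot2^j$. For every array $x$ that extends $u$ and has $x_i\ne g(i,u)$, the probability over the labels that the point is not covered by $\cA(i,u)$ is at most $e^{-a^8}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:guess}]
Suppose that $u$ is light. We use only probes with $j=0$, whose labels are constant. By averaging, there is a line $M$ through $c$ for which at most a $\gamma$ proportion of the tests give a blocked probe. Fix this line, and let $Y'$ be the set of $y\in Y$ for which none of the tests $(y,s)$ gives a blocked probe. Since $\gamma(q-1)<1/2$, we have $|Y'|>|Y|/2$.

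For $y\in Y'$, let $s(y)$ be the largest $s\in[q-1]$ such that the $0$-cell for $(y,s)$ is outside $S$, and put $s(y)=0$ if there is none. Take the $0$-cell for $(y,s(y))$ if $s(y)>0$, and the $1$-cell for $(y,s(y)+1)$ if $s(y)<q-1$. These cells are outside $S$, and they cover every point whose array extends $u$ and has $\ip y{x_i}\ne s(y)$. Using them for the at most six vectors $y$ given by Lemma~\ref{lem:pin} proves (a).

For (b), note that $j$ exists by Claim~\ref{claim:heavy}. For each pair $(h,\sigma)\in\cH(v,c,j)\times[2^j]$ that is not blocked, mark one of its two cells that is outside $S$. For $h=(v,M,\theta,j)$ and $\xi\in\Sigma$, let $\kappa_h(\xi)$ be the proportion of $\sigma$ for which the $\theta(\xi)$-cell of $(h,\sigma)$ is marked. If $\xi\ne\xi'$, then by \eqref{eq:separate}, and because $u$ is not $j$-heavy,
\[
\EE_h\big(\kappa_h(\xi)+\kappa_h(\xi')\big)\ge2\gamma-\gamma=\gamma.
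\]
Hence we can choose $g(i,u)$ so that $\EE_h\kappa_h(\xi)\ge\gamma/2$ for all $\xi\ne g(i,u)$.

Select each probe of $\cH(v,c,j)$ independently with probability $R/|\cH(v,c,j)|$, which is less than $1$. With probability at least $1/2$, at most $2R$ probes are selected. For $\xi\ne g(i,u)$, the sum of $\kappa_h(\xi)$ over the selected probes has mean at least $\gamma R/2=2a^8$. By Chernoff's inequality, it is less than $a^8$ with probability at most $e^{-a^8/4}$. As $|\Sigma|=2^a$, there is a selection of at most $2R$ probes for which all these sums are at least $a^8$. Let $\cA(i,u)$ consist of the marked cells of these probes. Their labels are independent, so the probability in (b) equals $\prod_h(1-\kappa_h(x_i))\le e^{-a^8}$, where the product is over the selected probes.
\end{proof}

\medskip\noindent\textbf{Sweeping through the array.}
For a direction $c$, put
\[
P_1=\sum_{t,k}|S_{(c,t,k)}|,\qquad
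P_2=\sum_t|V_{t+1}|\,|S_{(c,t,k_t)}|,\qquad
P_3=4R\sum_{v,j}2^jb(v,c,j).
\]
The weights of the global probes give $\EE_c(P_1+P_2)\le12zN$, and Claim~\ref{claim:heavy} gives $\EE_cP_3\le zN$. We may therefore fix $c$ such that
\begin{equation}\label{eq:direction}
12(P_1+P_2)+P_3\le145zN.
\end{equation}
Given an assignment $x$ of symbols to $V_1\cup\dots\cup V_t$, call an inner site $i\in V_t$ an \emph{error} if $x_i\ne g(i,u)$, where $u$ is the context of $i$ in $x$. Let $\cL_0$ consist of the empty assignment. For $t\in[T]$, let $\cL_t$ be the set of assignments to $V_1\cup\dots\cup V_t$ that
\begin{enumerate}
\item[(i)] extend a member of $\cL_{t-1}$,
\item[(ii)] have at most $E$ errors in $V_t$, and
\item[(iii)] determine a cell of the probe $(c,t,k_t)$ that belongs to $S$.
\end{enumerate}
Suppose that two members of $\cL_t$ determine the same cell in (iii). They agree on all earlier layers, so they have the same guesses $g(i,u)$ in $V_t$. They have the same checksum, so they also agree at the outer sites of $V_t$. By (ii) they differ in at most $2E$ sites, and as their restrictions to $V_t$ have the same colour, they are equal. Hence
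\begin{equation}\label{eq:list}
|\cL_t|\le|S_{(c,t,k_t)}|\qquad\text{for }t\in[T].
\end{equation}

We now choose three sets of cells, all outside $S$.

First, take $\cA(i,u)$ for every inner site $i$ and every context $u$ that is not light. In Claim~\ref{claim:guess}(b) the context is $(j-1)$-heavy and contributes at most $4R\cdot2^{j-1}$ cells. So we take at most $P_3$ cells.

Second, for every $t$, every $\pi\in\cL_{t-1}$ and every inner site $i\in V_t$ whose context $u$ in $\pi$ is light, take $\cA(i,u)$. The layer $V_1$ has no inner sites, so by \eqref{eq:list} we take at most $12P_2$ cells.

Third, for every $t$ and every $\pi\in\cL_{t-1}$, consider the binary tree of strings of length at most $k_t$. Identify a string $\beta$ of length $k\ge1$ with the cell of the probe $(c,t,k)$ that has value $(\pi,\beta)$. Take every such cell that is outside $S$ and whose proper ancestors, other than the root, are all in $S$. Each cell taken is a child of a root or of a cell in $S$. By \eqref{eq:list}, their number is at most $2\sum_t|\cL_{t-1}|+2P_1\le2+4P_1$.

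By \eqref{eq:direction}, we have taken at most $150zN$ cells in all. It remains to estimate the measure of the uncovered set. Fix an array $x\notin\cL_T$, and let $t$ be least such that the restriction of $x$ to $V_1\cup\dots\cup V_t$ is not in $\cL_t$. This restriction satisfies (i). If it fails (iii), then a cell of the third set covers every point with array $x$. Otherwise $x$ has more than $E$ errors in $V_t$. If one of them has a light context, then the second set covers every point with array $x$. If none does, we apply Claim~\ref{claim:guess}(b) to each error. Different errors correspond to different positions, and hence involve independent labels. So a point with array $x$ escapes the first set with probability at most $e^{-a^8E}=e^{-aN}$.

Finally, $|\cL_T|\le2^{29a}$ by \eqref{eq:Sh} and \eqref{eq:list}. The uncovered set therefore has measure at most $2^{29a-aN}+e^{-aN}\le2^{-aN/2}$.
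\end{proof}

\section{Constructing partite hypergraphs with large cover number}\label{sec:partite}

We would like to regard cells as vertices, and the sets of cells found in Proposition~\ref{prop:system} as edges. The obstacle is that such a set may contain many cells of the same probe, so the probes cannot serve as parts. Instead we place each copy of a cell in two random parts, and let the piercing set use just one of them. This is the idea behind the cuckoo hashing of Pagh and Rodler \cite{PR}. We shall need the following case of a theorem of Haxell.

\begin{theorem}[Haxell \cite{Haxell}]\label{thm:haxell}
Let $G_1,\dots,G_m$ be graphs on a common vertex set. Suppose that $\tau(\bigcup_{i\in I}G_i)>3(|I|-1)$ for every non-empty $I\subseteq[m]$. Then there are pairwise disjoint edges $e_1,\dots,e_m$ with $e_i\in E(G_i)$.
\end{theorem}

\begin{lemma}\label{lem:base}
There is a constant $c_0\in(0,1)$ such that, for all large $r$, some $r$-partite hypergraph $H$ is $\exp(-c_0(\log r)^{141})$-pierceable and has $\tau(H)\ge r^2/(\log r)^{140}$.
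\end{lemma}

\begin{proof}
Take the system of Proposition~\ref{prop:system} with $a=\lfloor(\log_2r)/20\rfloor$. Put $m=\lfloor r/100\rfloor$ and $z=m/(150N)$, so that $1\le z\le2^{21a}$. For each probe $h$ let $m_h=\lceil w(h)m\rceil$. Then $m_h\ge\sqrt r$ and $\sum_hm_h\le m+2^{8a}\le2m$. Give every cell of $h$ a family of $m_h$ \emph{links}. Each link is a uniformly random pair of elements of $[r]$, chosen independently of all others. Links are regarded as distinct objects even when they are equal as pairs.

Call a point of $X$ \emph{good} if the links of the cells covering it form a forest on $[r]$, where two parallel links count as a cycle.

\begin{claim}\label{claim:links}
The links can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] The good points have measure at least $1/2$.
\item[(b)] For every $j\in[m]$, every $j$ cells and every $U\subseteq[r]$ with $|U|\le3j$, one of these cells has fewer than half of its links meeting $U$.
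\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:links}]
The cells covering a fixed point have at most $2m$ links. The expected number of cycles that they form is at most
\[
\sum_{j\ge2}r^j(2m)^j\binom r2^{-j}=\sum_{j\ge2}\Big(\frac{4m}{r-1}\Big)^j<\frac1{100}.
\]
By Markov's inequality, (a) fails with probability at most $1/50$.

In (b) it is enough to consider $|U|=3j$. A link meets $U$ with probability at most $6j/r<1/16$. So the probability that at least half of the links of a given cell of $h$ meet $U$ is at most $2^{m_h}16^{-m_h/2}\le2^{-\sqrt r}$. Thus (b) fails with probability at most $\sum_{j\ge1}(2^{2aN}r^32^{-\sqrt r})^j$, which is $o(1)$ because $aN\le(\log r)^{141}$.
\end{proof}

Fix such links. For each link $\lambda$ and each of its two ends $i$, the hypergraph $H$ has a vertex $(\lambda,i)$ in part $i$. Its edges are obtained in all possible ways as follows. Take a set of at most $m$ cells that leaves measure at most $2^{-aN/2}$ uncovered. Choose one link from each of these cells, so that the chosen links are pairwise disjoint subsets of $[r]$. The edge consists of both vertices of every chosen link. Clearly $H$ is $r$-partite.

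Let $\omega$ be a random point of $X$, conditioned to be good. Root each tree in its forest of links. For each link $\lambda$ of the forest, put into $f$ the vertex $(\lambda,i)$, where $i$ is the end farther from the root. Then $f$ has at most one vertex in each part. If one of the cells used to define an edge covers $\omega$, then $f$ meets that edge. So $f$ misses a given edge with probability at most $2\cdot2^{-aN/2}$. This is at most $\exp(-c_0(\log r)^{141})$ for a suitable constant $c_0$.

Now let $K$ be a set of at most $mz/2$ vertices of $H$. Call a link \emph{free} if neither of its vertices is in $K$, and let $S$ be the set of cells that have at most half of their links free. Then
\[
w(S)\le\frac1m\sum_hm_h|S_h|\le\frac{2|K|}m\le z.
\]
Proposition~\ref{prop:system} gives at most $m$ cells outside $S$ that leave measure at most $2^{-aN/2}$ uncovered. By Claim~\ref{claim:links}(b), the free links of any $j$ of these cells form a graph with cover number greater than $3j$. By Theorem~\ref{thm:haxell}, we can choose pairwise disjoint free links, one from each cell. They give an edge of $H$ that avoids $K$. Since $a\le(\log r)/13$, we conclude that
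\[
\tau(H)>\frac{mz}2=\frac{m^2}{300a^{140}}\ge\frac{r^2}{(\log r)^{140}}.\qedhere
\]
\end{proof}

The other values of $L$ are reached by taking products.

\begin{proof}[Proof of Theorem~\ref{thm:hypergraph}]
Let $y=r/L$, so $y\le r$. If $y$ is bounded by a constant, then $F(r,L)=O(r)$, and we can take $r$ singleton edges, one in each part. So assume that $y$ is large, and put
\[
\rho=\big\lfloor c_0\,y(\log y)^{141}/4\big\rfloor,\qquad j=\lfloor r/(2\rho)\rfloor.
\]
Then $y\le\rho\le y^2$. Also $\rho\le r/4$, because $L\ge(\log r)^{141}$, and hence $j\ge r/(4\rho)$.

Take $2j$ copies of the $\rho$-partite hypergraph of Lemma~\ref{lem:base}, on disjoint sets of parts. Let the edges of $H$ be all unions of $j$ edges from $j$ different copies. The union of independent piercing sets, one for each copy, misses a given edge of $H$ with probability at most
\[
\exp\big(-jc_0(\log\rho)^{141}\big)\le\exp(-r/y)=e^{-L}.
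\]
A cover of $H$ must contain covers of more than $j$ of the copies, since otherwise it misses an edge in each of $j$ copies. Therefore
\[
\tau(H)\ge\frac{j\rho^2}{(\log\rho)^{140}}\ge\frac{r\rho}{4(2\log y)^{140}}=\Omega(ry\log y)=\Omega(F(r,L)).\qedhere
\]
\end{proof}

\section{Covering and partitioning coloured graphs}\label{sec:graphs}

Our upper bounds rest on the following lemma. The argument is that of \cite{BKS,DP}, and we include it in the form that we need.

\begin{lemma}\label{lem:upper}
Let $H$ be a hypergraph whose edges have size at most $r$, and let $L>0$. Suppose that for every non-empty set of edges, some set of at most $r$ vertices misses at most an $e^{-L}$ proportion of them. Then $\tau(H)=O(F(r,L))$.
\end{lemma}

\begin{proof}
Write $\tau(H)=t=xr$ and $y=r/L$. We may assume that $H$ is $r$-uniform and that deleting any edge lowers its cover number. By a theorem of Bollob\'as \cite{Bollobas}, $H$ then has at most $\binom{r+t-1}r\le(e(1+x))^r$ edges. Applying the hypothesis repeatedly to the edges not yet covered, we obtain
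\[
x\le1+y\big(1+\log(1+x)\big).
\]
This implies $x=O((1+y)^2)$, and substituting back gives $x=O(1+y\log(1+y))$.
\end{proof}

By averaging, the lemma applies to every $e^{-L}$-pierceable $r$-partite hypergraph. We use this to extend the upper bound on $\tc_r(\delta)$ in \eqref{eq:known} to partitions.

\begin{proposition}\label{prop:partition}
If $r\ge3$ and $0<\delta\le r^{-2}$, then $\tp_r(\delta)=O(F(r,\log(1/\delta)))$.
\end{proposition}

\begin{proof}
Let $G$ be an $r$-coloured graph with $n$ vertices and minimum degree at least $(1-\delta)n$, where $n$ is large. Put $\eta=\delta/(2r)$.

We first choose \emph{hubs} $p$, each with a colour and a set $N_p$. Suppose that some vertex $p$, not yet a hub, has at least $\eta n$ neighbours in colour $i$ outside the sets of the existing hubs of colour $i$. Then make $p$ a hub of colour $i$, and let $N_p$ be the set of these neighbours. Repeat this as long as possible. There are at most $1/\eta$ hubs of each colour. Say that a vertex \emph{sees} a hub $p$ if it sends at least $\eta^2n$ edges of the colour of $p$ to $N_p$.

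Next we form \emph{clusters}. Initially each hub is a cluster, of its own colour. While some vertex outside all clusters sees hubs in two different clusters of the same colour, merge these two clusters and add the vertex to the result. The final clusters are disjoint, and their union $Q$ has size at most $2r/\eta\le4\delta^{-2}$.

For $v\notin Q$, let $e(v)$ be the set of clusters containing a hub seen by $v$. For any vertex $u$, let $f(u)$ be the set of clusters containing a hub $p$ with $u\in N_p$. Both sets contain at most one cluster of each colour. A vertex $v\notin Q$ has at most $\eta n+\eta^{-1}\eta^2n$ neighbours in colour $i$ outside the sets $N_p$ of the hubs of colour $i$ that it sees. So $f(u)\cap e(v)=\emptyset$ for at most $\delta n+2r\eta n=2\delta n$ vertices $u$. The hypergraph with edges $e(v)$ is thus $2\delta$-pierceable. By Lemma~\ref{lem:upper}, we can choose $O(F(r,\log(1/\delta)))$ clusters so that every $v\notin Q$ sees a hub in a chosen cluster.

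Let $Q'$ be the union of the other clusters. By Markov's inequality, at least half of the vertices of $G$ are adjacent to all but at most $2\delta|Q'|$ vertices of $Q'$. As $n$ is large, we can find $r$ such vertices outside $Q$ that have the same neighbours in $Q'$ in every colour. They are the centres of $r$ disjoint monochromatic stars, one in each colour, that cover all but a $2\delta$ proportion of $Q'$. Since $(2\delta)^4\cdot4\delta^{-2}<1$, four rounds of this, with new centres each time, cover $Q'$ by at most $4r$ disjoint stars. Let $Q^*$ consist of $Q$ and the centres.

Each vertex $u\notin Q^*$ now picks a colour $i$, uniformly and independently. If $u\in N_p$ for a hub $p$ of colour $i$ in a chosen cluster, attach $u$ to $p$. If $v$ sees such a hub $p$, then the probability that $v$ has no neighbour in colour $i$ attached to $p$ is at most $(1-1/r)^{\eta^2n-|Q^*|}$. By the union bound, we may assume that this happens for no pair $(v,p)$. Each chosen cluster, together with the vertices attached to its hubs, is then connected in its colour. Every vertex outside $Q^*$ that is still unattached sees a hub in a chosen cluster, so it can be added to that cluster's subgraph as a leaf. These subgraphs and the stars partition $V(G)$.
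\end{proof}

The passage from hypergraphs to coloured graphs in the next proof follows \cite{BKS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:partition}, it remains to bound $\tc_r(\delta)$ from below. Theorem~\ref{thm:hypergraph} gives a $\delta^2$-pierceable $(r-1)$-partite hypergraph $H$ with $\tau(H)=\Omega(F(r-1,2L))=\Omega(F(r,L))$. Let $f$ be its random piercing set.

For large $n$, form a graph on $n$ vertices, divided into sets $A$ and $B$. The vertices of $A$ are labelled by the edges of $H$, one vertex for each edge. The vertices of $B$ are labelled by the possible values of $f$, in proportions that tend to their probabilities as $n\to\infty$. Join all pairs in $B$ in colour $r$. Join a vertex of $A$ to a vertex of $B$ if their labels meet, and colour this edge by the index of a part in which they meet. The minimum degree is at least $(1-\delta^2-o(1))n\ge(1-\delta)n$.

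In a non-trivial tree of colour $i<r$, all labels contain the same vertex of part $i$. A non-trivial tree of colour $r$ avoids $A$. So the edges of $H$ that label the vertices of $A$ in any one monochromatic tree have a common vertex. It follows that at least $\tau(H)$ monochromatic trees are needed to cover $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
In a $k^{-2}$-pierceable hypergraph, any $k$ edges are all met by some value of the piercing set, by the union bound. So Theorem~\ref{thm:hypergraph} shows that $\hp_r(k)$ and $\hp_{r-1}(k)$ are $\Omega(F(r,\log k))$.

Since $\hp_r(k)\le\hh_r(k,r)$, we next bound the latter from above. Let $H$ be an $r$-uniform hypergraph in which any $k$ edges can be covered by $r$ vertices. Let $\mathcal E$ be a non-empty set of its edges, and suppose that every set of at most $r$ vertices misses more than a $k^{-1/2}$ proportion of $\mathcal E$. Sample $k$ edges of $\mathcal E$ uniformly and independently. The sample has a cover that can be specified by making $r$ choices, each of a sample index and of one of the $r$ vertices of that sampled edge. There are $(kr)^r$ specifications, and each defines a set that is independent of at least $k-r$ of the samples. Hence
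\[
1\le(kr)^r\exp\big(-(k-r)/\sqrt k\big),
\]
which is false in our range of $k$. So Lemma~\ref{lem:upper} applies with $L=(\log k)/2$, and $\hh_r(k,r)=O(F(r,\log k))$.

Finally, Buci\'c, Kor\'andi and Sudakov \cite{BKS} proved that for $k>r\ge3$ there are $c_1,c_2>0$ such that, with high probability, $\tc_r(G(n,p))\le\hp_r(k)$ if $np^k>c_1\log n$, and $\tc_r(G(n,p))\ge\hp_{r-1}(k)+1$ if $np^{k+1}<c_2\log n$. The statement about random graphs follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our results do not determine the order of $\tc_r(\delta)$ when $\log(1/\delta)$ tends to infinity but is smaller than $(\log r)^{141}$. We have not tried to optimise the exponent, but the construction does need an array with polylogarithmically many sites, so it cannot reach values of $\delta$ that are only polynomially small in $r$. The central remaining case is the following.

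\begin{problem}
Is $\tc_r(1/r)=\Omega(r^2)$?
\end{problem}

By \eqref{eq:known}, $\tc_r(1/r)$ lies between $\Omega(r^2/\log r)$ and $O(r^2)$.

For cycles, Corollary~\ref{cor:cycles} shows that in its range a partition into monochromatic cycles needs only a constant factor more pieces than a cover by monochromatic trees. When $\log(1/\delta)\ge r^{1-o(1)}$, the function $F$ is of smaller order than the bound on $\cp_r(\delta)$ in \eqref{eq:known}, so tree covers alone cannot show that this bound is tight there.

\end{document}
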